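\documentclass{amsart}
\usepackage{amsthm,amssymb,amsmath,bm,mathrsfs,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\opi}{\overline{\pi}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sz}{\mathsf{z}}
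\newcommand{\so}{\mathsf{1}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\wt}{wt}

\title{Orthodontia and K-Theoretic Flagged Weyl Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We attach to every diagram an explicit cyclic module over a Lie superalgebra, and prove that the K-theoretic orthodontia formula computes its character for all strongly separated diagrams. This realizes Grothendieck and Lascoux polynomials as characters and answers a question of M\'esz\'aros, Setiabrata, and St.~Dizier. As applications, we show that the coefficients of these polynomials are the Betti numbers of products of determinantal ideals, and we prove two Lascoux positivity conjectures of Setiabrata and St.~Dizier.
\end{abstract}

\section{Introduction}

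The flagged Weyl module $\M_D$ of a diagram $D$ is a representation of the group of invertible upper triangular matrices. Its dual character is the Schubert polynomial $\mathfrak S_w$ when $D$ is the Rothe diagram $D(w)$ \cite{KP}. Magyar \cite{magyar} expressed this character through Demazure operators $\pi_j$ for every strongly separated diagram. M\'esz\'aros, Setiabrata, and St.~Dizier \cite{MSS} substituted the operators $\opi_j(f)=\pi_j((1+\beta x_{j+1})f)$, with $\beta=-1$, into his formula to obtain
\begin{equation}\label{eq:GD}
\mathscr G_D=\omega_1^{k_1}\cdots\omega_n^{k_n}\,\opi_{i_1}(\omega_{i_1}^{m_1}\opi_{i_2}(\omega_{i_2}^{m_2}\cdots\opi_{i_\ell}(\omega_{i_\ell}^{m_\ell})\cdots)).
\end{equation}
Here $\omega_j=x_1\cdots x_j$, and $(\bm i,\bm k,\bm m)$ is the orthodontic sequence of $D$. Their main theorem is that $\mathscr G_{D(w)}$ is the Grothendieck polynomial $\mathfrak G_w$. They asked what \eqref{eq:GD} computes for the remaining strongly separated diagrams, and whether $\M_D$ has a K-theoretic analogue. Setiabrata and St.~Dizier \cite{SS} later extended the identity for Rothe diagrams to double Grothendieck polynomials, noting that no such module was known. The lack of a module for Lascoux polynomials is also pointed out in \cite{MPS}.

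In this paper we construct the module and prove the formula in Magyar's full generality. Let $D\subseteq[n]\times[m]$ have rows $R_1,\ldots,R_n\subseteq[m]$. Let $A_D$ be the algebra on anticommuting variables $e_{ac}$, for $(a,c)\in[n]\times[m]$, and central variables $u_{bc}$, for $(b,c)\in D$. Set
\[
e_D=\prod_{(b,c)\in D}e_{bc},\qquad
\varepsilon_{ab}=\sum_{c\in[m]}e_{ac}\frac{\partial}{\partial e_{bc}},\qquad
\theta_{ab}=\sum_{c\in R_b}e_{ac}u_{bc}.
\]

\begin{definition}
The \emph{K-theoretic flagged Weyl module} $\K_D$ is the smallest subspace of $A_D$ that contains $e_D$ and is stable under $\varepsilon_{ab}$ and under multiplication by $\theta_{ab}$ for all $a\le b$. Its character $\ch\K_D(\bm x;\bm t)$ is its Hilbert series when $e_{ac}$ has degree $x_a$ and $u_{bc}$ has degree $t_b$. We write $\K_D^d$ for the part of total degree $d$ in the $u_{bc}$.
\end{definition}

The bottom piece $\K_D^0$ is the dual of $\M_D$. Our main theorem follows; Section \ref{sec:background} recalls the terminology.

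\begin{theorem}\label{thm:main}
For every strongly separated diagram $D$,
\[\ch\K_D(\bm x;\beta,\ldots,\beta)=\mathscr G_D.\]
More precisely, adding a column $[k]$ to $D$ multiplies $\ch\K_D$ by $\omega_k$, and whenever $R_j\supseteq R_{j+1}$,
\begin{equation}\label{eq:step}
\ch\K_{s_jD}=\tau_j\,\pi_j\bigl((1+t_jx_{j+1})\ch\K_D\bigr),
\end{equation}
where $s_jD$ is $D$ with rows $j,j+1$ exchanged and $\tau_j$ exchanges $t_j,t_{j+1}$.
\end{theorem}

So the formula holds with a separate parameter for each row, and with the moves performed in any legal order. In particular, all Grothendieck and Lascoux polynomials are characters. Setting $\bm t=0$ gives Magyar's theorem, which our proof does not use.

For the first application, recall that $\M_D$ is spanned by products of minors of a generic upper triangular matrix $Y=(y_{ab})$. Let $I_D$ be the ideal it generates in $S=\CC[y_{ab}\mid a\le b]$, and give $y_{ab}$ degree $x_a$. Northwest diagrams include Rothe diagrams and the skyline diagrams of compositions.

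\begin{theorem}\label{thm:betti}
If $D$ is northwest, then $I_D$ has a linear free resolution and $\bigoplus_d\Tor_d^S(I_D,\CC)^*\cong\K_D$ as modules. Hence the coefficient of $\beta^d\bm x^\mu$ in $\mathscr G_D$ is the Betti number $\dim\Tor^S_d(I_D,\CC)_\mu$.
\end{theorem}

Example \ref{ex:sharp} shows that Theorem \ref{thm:betti} does not extend to all strongly separated diagrams. For the second application, call a polynomial \emph{Lascoux positive} if it is an $\NN[\beta]$-linear combination of Lascoux polynomials $\mathfrak L_\alpha$.

\begin{theorem}\label{thm:lascoux}
For all $\alpha\in\NN^n$ and $k\in[n]$, the polynomials
\[\omega_k\,\mathfrak L_\alpha\qquad\text{and}\qquad\omega_k\,(1+\beta x_{k+1})\cdots(1+\beta x_n)\,\mathfrak L_\alpha\]
are Lascoux positive. Consequently $\mathscr G_D$ is Lascoux positive for every strongly separated $D$.
\end{theorem}

The claim about the second product is \cite[Conjecture 1.5]{SS}, which is shown there to imply \cite[Conjecture 1.4]{SS}. Positivity of $\mathscr G_D$ is due to Reiner and Shimozono \cite{RS} for $\beta=0$, and to Shimozono and Yu \cite{SY} for Rothe diagrams. Orelowitz and Yu \cite{OY} proved Lascoux positivity for products with a stable Grothendieck polynomial.

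Several of our tools have precedents. The functors we use are super versions of those of Joseph \cite{joseph}; for related constructions on flag supervarieties see Penkov \cite{penkov}. Commuting a weight through Demazure operators is the method of Pittie and Ram \cite{PR}. A different superization of flagged modules, due to Sam \cite{sam}, yields double Schubert polynomials. Bruns and Conca \cite{BC} found linear resolutions for another family of products of ideals of maximal minors. Nguyen-Dang and Wang \cite{NW} recently realized the coefficients of Grothendieck and Lascoux polynomials as intersection numbers, using Bott--Samelson towers.

\subsection*{Outline of this paper}
Section \ref{sec:background} reviews operators, orthodontia, and Demazure functors. Section \ref{sec:runs} gives a positive rule for commuting $\omega_k$ with the operators $\opi_j$. In Section \ref{sec:functors} we lift $\opi_j$ to a functor, and in Section \ref{sec:main} we lift the rule and prove Theorem \ref{thm:main}. Sections \ref{sec:betti} and \ref{sec:lascoux} prove Theorems \ref{thm:betti} and \ref{thm:lascoux}. Section \ref{sec:questions} records two questions that we leave open.

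\section{Background}\label{sec:background}

\subsection{Conventions}
Permutations are composed as functions, $s_j$ is the transposition of $j$ and $j+1$, and $*$ is the Demazure product. Thus $s_j*v$ is the longer of $v$ and $s_jv$, and $s_jv<v$ exactly when $v^{-1}(j)>v^{-1}(j+1)$. In a word or a product of operators, the rightmost letter acts first. Inequalities between polynomials are coefficientwise.

\subsection{Operators on Polynomials}
Put $z_j=1+\beta x_j$ and
\[\partial_j(f)=\frac{f-s_jf}{x_j-x_{j+1}},\qquad\pi_j(f)=\partial_j(x_jf),\qquad\opi_j(f)=\partial_j(x_jz_{j+1}f).\]
The $\opi_j$ are idempotent and satisfy the braid relations, so there are operators $\opi_w$ with $\opi_v\opi_w=\opi_{v*w}$. The image of $\opi_j$ is symmetric in $x_j,x_{j+1}$, and $\opi_j$ commutes with multiplication by polynomials having this symmetry. Viewing a polynomial $f$ as a multiplication operator, the Leibniz rule gives
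\begin{equation}\label{eq:leibniz}
\opi_j\,f=(s_jf)\,\opi_j+\partial_j(f)\,x_jz_{j+1},\qquad
f\,\opi_j=\opi_j\,(s_jf)+\partial_j(f)\,x_jz_{j+1}.
\end{equation}
We will also use the values
\begin{equation}\label{eq:values}
\opi_j(z_jx_{j+1})=0,\qquad\opi_j(x_{j+1})=-\beta x_jx_{j+1},\qquad\opi_j(z_j)=z_jz_{j+1}.
\end{equation}
The \emph{Lascoux polynomials} \cite{lascoux} are $\mathfrak L_\alpha=\opi_w(\bm x^\lambda)$, where $\lambda$ is a partition and $\alpha_{w(i)}=\lambda_i$. Each $\opi_j$ sends a Lascoux polynomial to a Lascoux polynomial.

\subsection{Orthodontia of Diagrams}
A diagram $D$ has columns $D_1,\ldots,D_m\subseteq[n]$. It is \emph{strongly separated} if its columns can be ordered so that, for $c<c'$, every element of $D_c\setminus D_{c'}$ is less than every element of $D_{c'}\setminus D_c$. Once so ordered, these are the \%-avoiding diagrams of \cite{RS,SS}. The diagram is \emph{northwest} if $(i,c'),(i',c)\in D$ with $i<i'$ and $c<c'$ forces $(i,c)\in D$. Northwest diagrams are strongly separated. Examples are the Rothe diagram $D(w)=\{(i,c)\mid c<w(i),\ i<w^{-1}(c)\}$ and the skyline diagram $\{(i,c)\mid c\le\alpha_i\}$.

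Magyar's algorithm takes an ordered strongly separated diagram apart. First erase the columns of the form $[j]$, and let $k_j$ count them. Then, for $r=1,2,\ldots$, let $i_r$ be the least $j$ such that the first nonempty column contains $j+1$ but not $j$. Exchange rows $i_r$ and $i_r+1$, erase the columns now equal to $[i_r]$, and let $m_r$ count them. The output $(\bm i,\bm k,\bm m)$ is the \emph{orthodontic sequence}.

Just before an exchange at $j$, the ordering condition forces $R_j\subseteq R_{j+1}$. Exchanging nested adjacent rows preserves that condition, since a violation involves two rows that are not nested. Each exchange lowers the sum of the first nonempty column, so the algorithm stops. Read backwards, it builds $D$ from the empty diagram by the two moves of Theorem \ref{thm:main}:
\begin{enumerate}[label=\textup{(M\arabic*)}]
\item add a column $[k]$;
\item exchange rows $j$ and $j+1$, provided $R_j\supseteq R_{j+1}$.
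\end{enumerate}
Both moves preserve strong separation, so they produce exactly the strongly separated diagrams. If $D$ is northwest, then row $j$ is empty before each exchange, and all diagrams met by the algorithm are northwest.

\begin{theorem}[{\cite[Theorem 1.1]{MSS}}]\label{thm:MSS}
For $w\in S_n$, the polynomial $\mathscr G_{D(w)}$ at $\beta=-1$ equals $\mathfrak G_w$.
\end{theorem}
We use this result only to identify our characters with Grothendieck polynomials.

\subsection{Flagged Weyl Modules and Demazure Functors}
Let $V=\CC^n$ and $V_r=\langle e_1,\ldots,e_r\rangle$. Let $B\subset GL(V)$ be the upper triangular subgroup, $P_j\supset B$ the $j$th minimal parabolic, and $\fb\subset\fp_j$ their Lie algebras. We denote a one-dimensional module by its character, and often omit the symbol $\otimes$ after it.

The \emph{flagged Weyl module} $\M_D\subset S$ is spanned by the products over $c$ of a maximal minor of the columns $D_c$ of $Y$. These products are the coordinates of $Ye_D\in\bigotimes_c\Lambda^{|D_c|}V$. Hence $\M_D$ is dual to the span of $Be_D$, which is $\K_D^0$.

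For a finite-dimensional $B$-module $X$, let $\Pi_jX$ and $\Pi^1_jX$ be the duals of $H^0$ and $H^1$ of the bundle on $P_j/B\cong\mathbb P^1$ with fiber $X^*$. Then $\Pi_jX$ is the largest finite-dimensional quotient of $U(\fp_j)\otimes_{U(\fb)}X$. We need these standard facts \cite[\S2]{joseph}, \cite[I.4, II.5, II.14]{jantzen}.
\begin{enumerate}[label=\textup{(D\arabic*)}]
\item A short exact sequence $0\to X'\to X\to X''\to0$ induces an exact sequence
\[0\to\Pi_j^1X'\to\Pi_j^1X\to\Pi_j^1X''\to\Pi_jX'\to\Pi_jX\to\Pi_jX''\to0.\]
\item $\ch\Pi_jX-\ch\Pi_j^1X=\pi_j\ch X$.
\item $\Pi_j$ and $\Pi_j^1$ commute with tensoring by a $P_j$-module. Also $\Pi_j\CC=\CC$ and $\Pi_j^1\CC=0$, and both functors vanish on $x_{j+1}$.
\item The $\Pi_j$ satisfy the braid relations: both sides of each relation are naturally the analogous functor for the corresponding rank two parabolic.
\end{enumerate}

\section{Commuting a Fundamental Weight}\label{sec:runs}

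In this section we move $\omega_k$ through $\opi_w$. Fix $C=\{c_1<\cdots<c_k\}\subseteq[n]$, put $\mu_a=c_a-a$, and let $w_C$ be the shortest permutation with $w_C([k])=C$.

Place $k$ \emph{movers} in positions $1,\ldots,k$ and $n-k$ \emph{sites} in the remaining positions, each numbered from left to right. For $a=k,k-1,\ldots,1$ in turn, mover $a$ passes sites $p=1,\ldots,\mu_a$ and stops in position $c_a$. Step $(a,p)$ exchanges positions $j$ and $j+1$, where $j=a+p-1$. The indices $j$ of the steps form a reduced word for $w_C$.

A \emph{state} is a pair $(f,v)$ with $f\in\{\so,\sx,\sz\}^n$ and $v\in S_n$. We identify $f$ with the product whose $i$th factor is $1$, $x_i$, or $z_i$ according to its $i$th letter. The initial state is $(\sx^k\so^{n-k},\mathrm{id})$. At a step with index $j$ we either \emph{cross} or \emph{mark}, changing the letters in positions $j,j+1$ as follows.
\[
\begin{array}{c|c|c}
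\text{letters}&\text{cross, }v\mapsto s_j*v&\text{mark, }v\text{ unchanged}\\\hline
\sx\sx&\sx\sx&\text{not allowed}\\
\sx\so&\so\sx&\sx\sz\\
\sz\so&\so\sz&\sx\sz\text{, with weight }\beta\\
\sz\sx&\text{not allowed}&\text{not allowed}
\end{array}
\]
Movers always carry $\sx$ or $\sz$, and sites carry $\so$ or $\sx$, so the table covers all cases.

\begin{definition}
A \emph{run} $\rho$ for $C$ is an allowed choice at every step. We write $(f_\rho,v_\rho)$ for its final state and $\wt(\rho)$ for the product of its weights.
\end{definition}

Let $X_a\subseteq[\mu_a]$ be the set of sites marked by mover $a$. Runs correspond to the families $(X_a)$ such that
\begin{equation}\label{eq:runs}
\text{every element of $X_a$ exceeds every element of $(X_{a+1}\cup\cdots\cup X_k)\cap[\mu_a]$.}
\end{equation}
At the end, a site carries $\sx$ exactly when it has been marked, and mover $a$ carries $\sz$ exactly when $X_a\ne\emptyset$.

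\begin{lemma}\label{lem:descent}
Let $(f,v)$ be reached from the initial state by allowed steps. If $f$ has the letters $\sz\sx$ in positions $j,j+1$, then $s_jv<v$.
\end{lemma}
\begin{proof}
Give position $i$ the label $v^{-1}(i)$. A crossing puts the two labels involved in decreasing order, and a marking leaves them in place. Consider the sequence of labeled letters, omitting the active mover as long as it carries $\sx$. We prove by induction:
\begin{quote}
$(*)$ if two letters form the pattern $\so\cdots\sx$, $\sz\cdots\sx$, or $\so\cdots\sz$, with only $\so$'s (possibly none) between them, then the left one has the larger label.
\end{quote}
When mover $a$ starts, $v$ fixes $1,\ldots,a$ and the first $a$ letters are $\sx$. So the mover has the least label among positions $\ge a$. While it crosses with the letter $\sx$, it keeps this label and the rest of the sequence is unchanged. Reinserting it as an $\sx$ at any stage preserves $(*)$. Its first marking amounts to such a reinsertion, followed by changing the next letter from $\so$ to $\sz$. This also preserves $(*)$.

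Now let the mover carry $\sz$ with label $\ell$, followed by a $\so$ with label $\ell'$. No $\sz$ lies to its left. By $(*)$, the $\so$'s immediately to its left have labels greater than $\ell$. If the next letter other than $\so$ to its right is an $\sx$, that letter has label less than both $\ell$ and $\ell'$. A crossing produces $\so\sz$ with labels $\max(\ell,\ell'),\min(\ell,\ell')$. A marking produces $\sx\sz$ with labels $\ell,\ell'$. In both cases $(*)$ persists.

An omitted mover has no $\sz$ to its left, so $(*)$ implies the lemma.
\end{proof}

\begin{proposition}\label{prop:commute}
As operators,
\[\opi_{w_C}\,\omega_k=\sum_\rho\wt(\rho)\,f_\rho\,\opi_{v_\rho}\qquad\text{and}\qquad
\omega_k\,\opi_{w_C^{-1}}=\sum_\rho\wt(\rho)\,\opi_{v_\rho^{-1}}\,f_\rho.\]
\end{proposition}
\begin{proof}
Compose $f\opi_v$ on the left with $\opi_j$. Since $\partial_j(x_j)=1$ and $\partial_j(z_j)=\beta$, the first rule in \eqref{eq:leibniz} gives the first three rows of the table. In the fourth row, $\opi_v=\opi_j\opi_v$ by Lemma \ref{lem:descent}, and the operator $\opi_j\,z_jx_{j+1}\,\opi_j$ is zero by \eqref{eq:values}. The second identity is proved in the same way by composing on the right.
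\end{proof}

\begin{example}
For $C=\{3\}$ the runs are $X_1=\emptyset,\{1\},\{2\},\{1,2\}$, and they give
\[\opi_2\opi_1\,x_1=x_3\,\opi_2\opi_1+x_1z_3\,\opi_2+x_2z_3\,\opi_1+\beta x_1x_2z_3.\]
\end{example}

\section{Demazure--Lascoux Functors}\label{sec:functors}

In this section we construct functors that act on characters as $\opi_j$. Throughout Sections \ref{sec:functors} and \ref{sec:main} we set $\beta=1$, and characters involve only $\bm x$ unless $\bm t$ is mentioned.

\subsection{Induction}
Let $Q$ be a vector space of dimension $n$. Let $\fg=\mathfrak{gl}(V)\oplus(V\otimes Q)$ be the Lie superalgebra whose odd part $V\otimes Q$ has zero bracket with itself and is acted on through $V$. We consider subalgebras $\fk=\fk_0\oplus\fk_1$ with $\fk_0\supseteq\fb$. A \emph{module} is a finite-dimensional weight module with weights in $\mathbb Z^n$, in which the parity of a vector is that of the sum of the entries of its weight.

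For $\fk\subseteq\fl$, let $\Ind_\fk^\fl X$ be the largest finite-dimensional quotient of $U(\fl)\otimes_{U(\fk)}X$. It exists because the latter has finite-dimensional weight spaces, and only finitely many of its weights have their whole orbit under the Weyl group of the Levi factor of $\fl_0$ among its weights. So $\Ind X$ is obtained by killing the weight spaces outside any large enough finite set.

The functor $\Ind$ is left adjoint to restriction. It is therefore right exact and transitive, and it satisfies the \emph{tensor identity}: it commutes with tensoring by an $\fl$-module. If $\fk_0=\fl_0$, it is the faithful exact functor $\Lambda\fl_1\otimes_{\Lambda\fk_1}(-)$. If $\fk_1=\fl_1$, it is $\Ind_{\fk_0}^{\fl_0}$ on underlying even modules, with the odd action induced from $\fk_1\otimes X\to X$ by the tensor identity.

Given a basis of $Q$ and a \emph{level} $r(q)\in\{0,\ldots,n\}$ for each basis vector $q$, form the algebra $\fb\oplus\bigoplus_qV_{r(q)}\otimes q$. For $r<s$, let $\U_q^{rs}$ be the induction that raises the level of $q$ from $r$ to $s$, and $\R_q^{sr}$ the restriction that lowers it again. If no basis vector has level $j$, the odd part is $\fp_j$-stable, so $\Pi_j$ acts on modules over this algebra. The preceding paragraph gives:
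\begin{equation}\label{eq:commutation}
\parbox{.8\textwidth}{the functors $\U,\R$ for distinct basis vectors commute, and $\U_q^{rs},\R_q^{sr}$ commute with $\Pi_j$ when $r,s\ne j$.}
\end{equation}

\subsection{Two Exact Sequences}
Let $\fa$ be such an algebra in which exactly one basis vector $q$ has level $j$. Let $\hat\fa$ be the result of raising that level to $j+1$, and put $\hat\fp=\fp_j+\hat\fa$. For an $\fa$-module $X$, set
\[\hat X=\U_q^{j,j+1}X,\qquad J_jX=\Ind_\fa^{\hat\fp}X=\Pi_j\hat X.\]
Since $\ch\hat X=z_{j+1}\ch X$, property (D2) gives
\begin{equation}\label{eq:euler}
\ch J_jX-\ch\Pi_j^1\hat X=\opi_j\ch X.
\end{equation}
Let $Z_j=\U_q^{j-1,j}\CC$, an $\fa$-module of character $z_j$. Let $Z'=\U_q^{j,j+1}\CC$, an $\hat\fa$-module of character $z_{j+1}$. If $X$ extends to $\hat\fp$, then $\hat X=Z'\otimes X$, and so $J_jX=X$ and $\Pi_j^1\hat X=0$ by (D1) and (D3).

\begin{lemma}\label{lem:sequences}
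For every $\fa$-module $X$ there are exact sequences of $\hat\fa$-modules
\begin{align}
x_j\hat X\to J_j(x_jX)&\to x_{j+1}J_jX\to0,\label{eq:seq1}\\
x_j\hat X\to J_j(Z_j\otimes X)&\to Z'\otimes J_jX\to0.\label{eq:seq2}
\end{align}
If $X$ extends to $\hat\fp$, then $J_j(x_{j+1}Z_j\otimes X)=0$.
\end{lemma}
\begin{proof}
Let $\overline V=V_{j+1}/V_{j-1}$, a $\hat\fp$-module with zero odd action. In \eqref{eq:seq1}, the first map is the unit of the adjunction for $\Pi_j$, and the second is the composite
\[J_j(x_jX)\to J_j(\overline V\otimes X)=\overline V\otimes J_jX\to x_{j+1}J_jX.\]
Both are $\hat\fa$-linear. Dually, the second map multiplies sections over $\mathbb P^1$ by the section of $\mathcal O(1)$ that vanishes at the base point, and the first evaluates sections at that point. So the sequence is exact.

Let $L=\U_q^{j-1,j+1}\CC=\Lambda\overline V$. This is a $\hat\fp$-module, with an $\fa$-submodule $Z_j$ and an $\hat\fa$-quotient $Z'$. The second map in \eqref{eq:seq2} is the composite $J_j(Z_j\otimes X)\to L\otimes J_jX\to Z'\otimes J_jX$. It is the middle arrow of a commutative diagram with exact rows
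\[
\begin{array}{ccccccccc}
&&J_j(x_jX)&\to&J_j(Z_j\otimes X)&\to&J_jX&\to&0\\
&&\downarrow&&\downarrow&&\|\\
0&\to&x_{j+1}J_jX&\to&Z'\otimes J_jX&\to&J_jX&\to&0
\end{array}
\]
whose left arrow is the surjection in \eqref{eq:seq1}. The snake lemma gives \eqref{eq:seq2}.

Finally, $J_j(x_{j+1}Z_j)=\Pi_j(x_{j+1}L)=0$ by (D3), and the last claim follows from the tensor identity.
\end{proof}

\subsection{Galleries}
To a complete flag $\Q=(Q=Q^1\supset Q^2\supset\cdots\supset Q^n)$ attach the algebra
\[\fa(\Q)=\fb\oplus\sum_bV_b\otimes Q^b.\]
In a basis with $Q^b=\langle q_b,\ldots,q_n\rangle$, the vector $q_b$ has level $b$. The modules $Z_1,\ldots,Z_n$ over $\fa(\Q)$ do not depend on this basis, up to isomorphism.

Call two flags \emph{$j$-adjacent} if they agree except possibly in $Q^{j+1}$. They then have the same algebras $\hat\fa$ and $\hat\fp$. So $J_j$, followed by restriction, takes $\fa(\Q)$-modules to $\fa(\Q')$-modules for any $\Q'$ that is $j$-adjacent to $\Q$. A \emph{gallery} $\gamma$ of type $j_\ell\cdots j_1$ is a sequence $\Q_0,\ldots,\Q_\ell$ with $\Q_{r-1}$ and $\Q_r$ being $j_r$-adjacent. Let $J_\gamma$ be the composite of the corresponding functors. The gallery is \emph{minimal} if its type is reduced and consecutive flags are distinct.

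\begin{lemma}\label{lem:braid}
Minimal galleries with the same first and last flags define isomorphic functors.
\end{lemma}
\begin{proof}
The two flags are joined by exactly one gallery for each reduced word of their relative position. So it suffices to treat a single braid move. Choose a basis adapted to both ends; then each step exchanges the levels of two basis vectors. Commuting moves follow from \eqref{eq:commutation} and (D4).

For the other move, shift indices so that the types are $212$ and $121$, and abbreviate $\U_{q_b},\R_{q_b}$ to $\U_b,\R_b$. By \eqref{eq:commutation} and (D4), the two functors are
\begin{align*}
(\R_2^{32}\Pi_2\U_1^{23})(\R_3^{21}\Pi_1\U_1^{12})(\R_3^{32}\Pi_2\U_2^{23})
&\cong\R_3^{31}\,\R_2^{32}\Pi_2\Pi_1\Pi_2\U_2^{23}\,\U_1^{13}\\
&\cong\R_3^{31}\,\Pi_1\bigl(\R_2^{32}\Pi_2\U_2^{23}\bigr)\Pi_1\,\U_1^{13},\\
(\R_3^{21}\Pi_1\U_2^{12})(\R_3^{32}\Pi_2\U_1^{23})(\R_2^{21}\Pi_1\U_1^{12})
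&\cong\R_3^{31}\,\Pi_1\bigl(\U_2^{12}\Pi_2\R_2^{21}\bigr)\Pi_1\,\U_1^{13}.
\end{align*}
Let $W$ be a module in the image of $\Pi_1\U_1^{13}$. It carries an action of $\fp_1$, and $q_2$ is its only basis vector of level $2$. From now on omit the subscript from $\U_2,\R_2$. The map $W\to\hat W=\U^{23}W$ induces a map $\iota:\Pi_2\R^{21}W\to\R^{31}J_2W$, and hence by adjunction
\[\phi:\U^{12}\Pi_2\R^{21}W\to\R^{32}J_2W.\]
It remains to show that $\Pi_1\phi$ is an isomorphism.

By \eqref{eq:commutation} and the tensor identity, $\U^{23}\phi$ is a map $J_2(Z_2\otimes W)\to Z'\otimes J_2W$. Its source is generated over $\hat\fa$ by $\Pi_2\R^{21}W$, and on this subspace it is $1\otimes\iota$. The surjection in \eqref{eq:seq2} has the same restriction, because $1\in L$ is $\fp_2$-invariant. So the two maps agree. Now $\hat W$ is a $\fp_1$-module, so $\Pi_1(x_2\hat W)=0$ by (D3). Applying $\Pi_1$ to \eqref{eq:seq2} shows that $\Pi_1\U^{23}\phi=\U^{23}\Pi_1\phi$ is an isomorphism. As $\U^{23}$ is faithful and exact, so is $\Pi_1\phi$.
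\end{proof}

The galleries of a given type with a given first flag form an iterated $\mathbb P^1$-bundle, which is irreducible. We will compare general galleries with special ones.

\begin{lemma}\label{lem:semicont}
Let $W_\gamma$ be obtained from a fixed module by a fixed sequence of inductions, restrictions, and tensor products with modules $x_j$ or $Z_j$, over algebras attached to the flags of $\gamma$. Then $\ch W_\gamma$ is constant on a dense open set of galleries, and this generic value is $\le\ch W_\gamma$ for every $\gamma$.
\end{lemma}
\begin{proof}
Over a small affine open set with coordinate ring $A$, choose bases adapted to the flags. Each operation then becomes an operation between fixed algebras, composed with a twist by an element of $GL_n(A)$. Perform the operations over $A$. They consist of twists, tensor products, and quotients by the submodule generated by the weight spaces outside a fixed finite set, and all of these commute with base change. So each weight space of $W_\gamma$ is the fiber at $\gamma$ of a finitely generated $A$-module. The dimension of such a fiber is upper semicontinuous.
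\end{proof}

\begin{lemma}\label{lem:generic}
Let $\gamma$ be a generic gallery starting at $\Q$, whose type has Demazure product $w$. Its last flag is a generic flag in position $w$ relative to $\Q$, and $J_\gamma\cong J_{\gamma^\circ}$ for any minimal gallery $\gamma^\circ$ with the same ends.
\end{lemma}
\begin{proof}
Argue by induction, appending a generic step of type $j$. If $s_jw>w$, the extension of $\gamma^\circ$ is still minimal. If $s_jw<w$, Lemma \ref{lem:braid} lets us assume that the last step of $\gamma^\circ$ has type $j$. Then $J_{\gamma^\circ}X$ extends to $\hat\fp$, so the new step only changes the flag to which we restrict. The result is the functor of the minimal gallery obtained by replacing the last flag of $\gamma^\circ$ with the new one. In both cases the new last flag is generic in the cell of $s_j*w$.
\end{proof}

Hence the generic value of $\ch J_\gamma X$ depends only on $w$ and $X$. We denote it by $\chi_w(X)$.

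\section{An Orthodontia Formula for K-Theoretic Flagged Weyl Modules}\label{sec:main}

In this section we prove Theorem \ref{thm:main}. The difficulty is to show that $J_j\K_D$ embeds in $A_D$. We do so by proving that a certain quotient module has the following property.

\begin{definition}
An $\fa(\Q)$-module $X$ is \emph{acyclic} if $\chi_w(X)\le\opi_w\ch X$ for all $w\in S_n$.
\end{definition}

\begin{lemma}\label{lem:acyclic}
Extensions of acyclic modules are acyclic. Moreover, if $X$ is acyclic, then:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\chi_w(X)=\opi_w\ch X$ for all $w$, and $\Pi_j^1\hat X=0$ for all $j$;
\item $X\otimes N$ is acyclic for every $\fg$-module $N$;
\item $J_jX$ is acyclic over $\fa(\Q')$ for a generic flag $\Q'$ that is $j$-adjacent to $\Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first claim follows from right exactness of $J_\gamma$. By \eqref{eq:euler}, $\chi_{s_j*w}(X)\ge\opi_j\chi_w(X)$. Induction on length gives the equalities in (i), and then \eqref{eq:euler} gives the vanishing. Part (ii) follows from the tensor identity, since $\ch N$ is symmetric. For generic $\Q'$ we have $\chi_w(J_jX)=\chi_{w*s_j}(X)=\opi_w\opi_j\ch X=\opi_w\ch J_jX$ for each of the finitely many $w$. This proves (iii).
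\end{proof}

The next result lifts Proposition \ref{prop:commute} to modules, and is the main step of the proof.

\begin{theorem}\label{thm:tensor}
If $X$ is acyclic, then so is $\omega_k\otimes X$.
\end{theorem}
\begin{proof}
For $f\in\{\so,\sx,\sz\}^n$ and any flag, let $F$ be the tensor product whose $i$th factor is $\CC$, $x_i$, or $Z_i$ according to the $i$th letter of $f$. For a word $\mathbf j$ and $v\in S_n$, define $\chi(\mathbf j,f,v)$ as the generic character of
\[J_{\gamma'}(F\otimes J_\gamma X).\]
Here the type of $\gamma$ has Demazure product $v$, and $\gamma'$ has type $\mathbf j$ and starts where $\gamma$ ends. By Lemma \ref{lem:generic}, the type chosen for $\gamma$ does not matter.

Suppose $\mathbf j=\mathbf j'j$. Let $\Q$ be the last flag of $\gamma$, and let $\Q'$ be the next flag. Displaying only the letters in positions $j,j+1$, we claim that
\begin{align}
\chi(\mathbf j,\sx\sx,v)&=\chi(\mathbf j',\sx\sx,s_j*v),\label{eq:r1}\\
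\chi(\mathbf j,\sx\so,v)&\le\chi(\mathbf j',\so\sx,s_j*v)+\chi(\mathbf j',\sx\sz,v),\label{eq:r2}\\
\chi(\mathbf j,\sz\so,v)&\le\chi(\mathbf j',\so\sz,s_j*v)+\chi(\mathbf j',\sx\sz,v),\label{eq:r3}\\
\chi(\mathbf j,\sz\sx,v)&=0\qquad\text{if }s_jv<v.\label{eq:r4}
\end{align}
Let $F'$ be the product of the factors of $F$ outside positions $j,j+1$. It extends to a $\hat\fp$-module, whose restriction to $\fa(\Q')$ is the corresponding product for $\Q'$. The same is true of $x_jx_{j+1}$, so the tensor identity gives \eqref{eq:r1}. For \eqref{eq:r4}, let the last step of $\gamma$ have type $j$. Then $W=F'\otimes J_\gamma X$ extends to $\hat\fp$, and the last claim of Lemma \ref{lem:sequences} applies.

For \eqref{eq:r2} and \eqref{eq:r3}, take \eqref{eq:seq1} and \eqref{eq:seq2} for the module $W=F'\otimes J_\gamma X$. Restrict them to $\fa(\Q')$ and apply the right exact functor of the remaining gallery. For $\Q'\ne\Q$, the module $Z'$ restricts to $Z_{j+1}$. So the right-hand terms of the sequences contribute the first summands in \eqref{eq:r2} and \eqref{eq:r3}.

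The left-hand term of both sequences is $x_j\hat W$. Let $\check\fa=\fb\oplus\sum_{b\ne j+1}V_b\otimes Q^b$, which does not depend on $\Q'$. For $\Q'\ne\Q$, applying \eqref{eq:commutation} in a basis adapted to both flags gives
\[\hat W\big|_{\fa(\Q')}\cong\Ind_{\check\fa}^{\fa(\Q')}W.\]
The right side makes sense also for $\Q'=\Q$, where it is $Z_{j+1}\otimes W$. By Lemma \ref{lem:semicont}, the generic contribution of $x_j\hat W$ is at most its generic contribution among galleries with $\Q'=\Q$. The latter is $\chi(\mathbf j',\sx\sz,v)$. This proves the claim.

Now write $w=w_C\sigma$ with $C=w([k])$ and $\sigma\in S_k\times S_{n-k}$. Let $\mathbf j$ be the word for $w_C$ from Section \ref{sec:runs}. Tensoring with $\omega_k$ commutes with $J_j$ for $j\ne k$, so $\chi_w(\omega_kX)=\chi(\mathbf j,\sx^k\so^{n-k},\sigma)$. The relations \eqref{eq:r1}--\eqref{eq:r4} are the four rows of the table defining runs, with $v*\sigma$ in place of $v$. The hypothesis of \eqref{eq:r4} holds by Lemma \ref{lem:descent}, since a left descent of $v$ is a left descent of $v*\sigma$. Using Lemma \ref{lem:acyclic}(i) and Proposition \ref{prop:commute}, we obtain
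\[
\chi_w(\omega_kX)\le\sum_\rho f_\rho\,\chi_{v_\rho*\sigma}(X)
=\sum_\rho f_\rho\,\opi_{v_\rho}\opi_\sigma\ch X
=\opi_{w_C}(\omega_k\opi_\sigma\ch X)=\opi_w(\omega_k\ch X).\qedhere
\]
\end{proof}

Fix a basis $q_1,\ldots,q_n$ of $Q$ with flag $\Q$, and put $\fa=\fa(\Q)$. The algebra $\fg$ acts on $A_D$: the matrix units act by $\varepsilon_{ab}$, and $e_a\otimes q_b$ acts by $\theta_{ab}$. Thus $\K_D=U(\fa)e_D$. It lies in the finite-dimensional $\fg$-submodule
\[N_D=\bigotimes_cN_{D_c},\qquad\text{where}\quad N_C=\bigoplus_{d\ge0}\Lambda^{|C|+d}V\otimes\Sym^d\langle u_b\mid b\in C\rangle.\]
For $T\subseteq[n]$ write $e_T=\bigwedge_{i\in T}e_i$. The vector $e_{[k]}$ is killed by $e_a\otimes q_b$ for $a\le b$, so it spans an $\fa$-submodule $\omega_k$ of $N_{[k]}$.

\begin{lemma}\label{lem:column}
The $\fa$-module $N_{[k]}/\omega_k$ is acyclic.
\end{lemma}
\begin{proof}
Let $w\in S_n$ and $C=w([k])=\{c_1<\cdots<c_k\}$. Follow a reduced word for $w$ by the gallery $\gamma$ whose steps exchange the levels of two of the $q_b$. By right exactness, $J_\gamma(N_{[k]}/\omega_k)=N_{[k]}/M$, where $M$ is the image of $J_\gamma\omega_k$. By Lemma \ref{lem:semicont}, it suffices to show $\ch M\ge\opi_w(\omega_k)$.

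The space $M$ contains $e_C$. It is stable under $\fb$, and under multiplication by $e_iu_a'$ for $i\le c_a$, where $u'_a=u_{w^{-1}(c_a)}$. So whenever $T_1,\ldots,T_k$ are disjoint nonempty sets with $T_a\subseteq[c_a]$ and with union $T$,
\begin{equation}\label{eq:monomial}
e_T\prod_a(u_a')^{|T_a|-1}\in M.
\end{equation}
By Proposition \ref{prop:commute}, $\opi_w(\omega_k)=\sum_\rho f_\rho$. Expand each factor $z_i=1+x_i$. A term of the expansion is $\prod_{i\in T}x_i$ with $T=\bigsqcup T_a$. Here $T_a$ consists of the final positions of the sites in $X_a$, together with $c_a$; the element $c_a$ is compulsory if $X_a=\emptyset$ and optional otherwise. The sets $T_a$ determine the term of the expansion. By \eqref{eq:runs}, $T_a$ consists of the $|T_a|$ largest elements of $(T\setminus(T_1\cup\cdots\cup T_{a-1}))\cap[c_a]$. So $T$ and the sizes $|T_a|$ determine all $T_a$. Distinct terms therefore give distinct monomials \eqref{eq:monomial}, of the same weights.
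\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We show by induction on the moves (M1) and (M2) that $N_D/\K_D$ is acyclic for every strongly separated $D$. Along the way we show that \emph{any} move applied to such a diagram changes the character as claimed. For the empty diagram, $\K_D=N_D=\CC$.

Suppose that $X=N_D/\K_D$ is acyclic, and let $D'$ be obtained by adding a column $[k]$. Then $\K_{D'}=\omega_k\otimes\K_D$, and there is an exact sequence
\[0\to\omega_k\otimes X\to N_{D'}/\K_{D'}\to(N_{[k]}/\omega_k)\otimes N_D\to0.\]
The outer terms are acyclic by Theorem \ref{thm:tensor} and Lemmas \ref{lem:column} and \ref{lem:acyclic}(ii). Hence so is the middle term.

Next suppose $R_j\supseteq R_{j+1}$, and let $D'=s_jD$. We have $\Pi_j^1\hat X=0$ by Lemma \ref{lem:acyclic}(i). Also $\Pi_j^1\hat N_D=0$ and $J_jN_D=N_D$, since $N_D$ is a $\fg$-module. So (D1) gives
\begin{equation}\label{eq:key}
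\Pi_j^1\hat\K_D=0,\qquad J_j\K_D\cong U(\hat\fp)e_D\subseteq N_D,\qquad J_jX=N_D/U(\hat\fp)e_D.
\end{equation}

Let $\Q'$ be the flag obtained by exchanging $q_j$ and $q_{j+1}$. The reflection $s_j\in P_j$ carries $e_D$ to $\pm e_{D'}$, so $U(\hat\fp)e_D=U(\hat\fp)e_{D'}$. A complement to $\fa(\Q')$ in $\hat\fp$ is spanned by $\varepsilon_{j+1,j}$ and $e_{j+1}\otimes q_{j+1}$. The first kills $e_{D'}$ because every column of $D'$ containing $j$ contains $j+1$. The second kills $e_{D'}$ because the columns indexed by $R_{j+1}$ contain $j+1$ in $D'$. By the Poincar\'e--Birkhoff--Witt theorem,
\[U(\hat\fp)e_D=U(\fa(\Q'))e_{D'}.\]
Exchanging the index $j$ with $j+1$ in the $u_{bc}$ and the $q_b$ identifies this space with $\K_{D'}$, and identifies $N_D$ with $N_{D'}$. All maps above respect the $\bm t$-grading in which $V\otimes q_b$ has degree $t_b$, and $\ch\hat\K_D=(1+t_jx_{j+1})\ch\K_D$ in this grading. Now (D2) and \eqref{eq:key} give \eqref{eq:step}.

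It remains to see that $J_jX$ is acyclic for the particular flag $\Q'$. For $s\in\CC$, consider the automorphism of $A_D$ given by $u_{jc}\mapsto u_{jc}+su_{j+1,c}$ for $c\in R_{j+1}$. It is defined because $R_{j+1}\subseteq R_j$. It fixes $e_D$ and intertwines the action of $\fg$ with its twist by $q_j\mapsto q_j+sq_{j+1}$. This substitution preserves $\hat\fp$, so the automorphism descends to $J_jX$. These substitutions act transitively on the flags other than $\Q$ that are $j$-adjacent to $\Q$. By Lemma \ref{lem:acyclic}(iii), $J_jX$ is acyclic for one such flag, hence for all of them. This completes the induction.

Finally, setting every $t_b=\beta$ and following the orthodontic sequence gives \eqref{eq:GD}.
\end{proof}

\begin{corollary}
For $w\in S_n$, we have $\mathfrak G_w=\sum_d(-1)^d\ch\K^d_{D(w)}$. If $D$ is the skyline diagram of $\alpha$, then $\mathfrak L_\alpha=\sum_d\beta^d\ch\K_D^d$. For every strongly separated $D$, all monomials of $\mathscr G_D$ divide $\prod_c\omega_{\max D_c}$, the product being over nonempty columns.
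\end{corollary}
\begin{proof}
The first claim follows from Theorem \ref{thm:MSS}. For the second, build the skyline diagram of a partition by (M1) and permute its rows by (M2). For the third, the variable $e_{ac}$ can occur in $\K_D$ only if $a\le\max D_c$.
\end{proof}
For Rothe diagrams, the last claim is \cite[Theorem 1.2]{MSS}.

\begin{example}\label{ex:1432}
The nonempty columns of $D(1432)$ are $\{2,3\}$ and $\{2\}$. They arise from $\{1,2\}$ and $\{1\}$ by applying $s_2$ and then $s_1$. By \eqref{eq:step},
\begin{align*}
\ch\K_{D(1432)}={}&x_1^2x_2+x_1x_2^2+x_1^2x_3+x_1x_2x_3+x_2^2x_3\\
&+t_2x_1^2x_2^2+(t_2+t_3)(x_1^2x_2x_3+x_1x_2^2x_3)+t_2t_3x_1^2x_2^2x_3.
\end{align*}
The last term corresponds to $\theta_{12}\theta_{13}e_D$. Setting $t_2=t_3=-1$ gives $\mathfrak G_{1432}$.
\end{example}

\section{Application to Betti Numbers}\label{sec:betti}

In this section we prove Theorem \ref{thm:betti}. Identify the odd part $\fh$ of $\fa$ with the upper triangular matrices, on which $B$ acts by left multiplication. Then $S=\CC[\fh]$. Let $I$ be a $B$-equivariant finitely generated graded $S$-module that vanishes below degree $r$. The dual of its Koszul complex is the sum over $d$ of the complexes
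\begin{equation}\label{eq:koszul}
0\to I_{r+d}^*\to\fh\otimes I_{r+d-1}^*\to\cdots\to\Lambda^d\fh\otimes I_r^*\to0.
\end{equation}
The algebra $\fa$ acts on this sum, with $\fh$ acting by exterior multiplication. So $T(I)=\bigoplus_d\Tor_d(I,\CC)^*$ is an $\fa$-module. The module $I$ is generated in degree $r$ and has a linear resolution exactly when each complex \eqref{eq:koszul} is exact except at its last nonzero term. The same remarks apply to the odd part $\hat\fh$ of $\hat\fa$ and the ring $\hat S=\CC[\hat\fh]$.

\begin{proof}[Proof of Theorem \ref{thm:betti}]
We use induction on Magyar's algorithm, starting from $I_\emptyset=S$. Adding a column $[k]$ multiplies $I_D$ by the semi-invariant $y_{11}\cdots y_{kk}$, and so tensors $T(I_D)$ by $\omega_k$. It remains to pass from $D$ to $s_jD$ when row $j+1$ of $D$ is empty. Put $I=I_D$ and $r=\#D$.

Regard $I$ as an $\hat S$-module through the restriction map $\hat S\to S$. Its dual Koszul complex over $\hat S$ is obtained from the one over $S$ by the exact functor $X\mapsto\hat X$. By induction we have exact sequences
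\[0\to I_{r+d}^*\to\hat\fh\otimes I_{r+d-1}^*\to\cdots\to\Lambda^d\hat\fh\otimes I_r^*\to(\hat\K_D)^d\to0.\]
Each $I_s$ is a $B$-quotient of the $P_j$-module $\hat S_{s-r}\otimes(\bigotimes_c\Lambda^{|D_c|}V)^*$. So all terms but the last, and all their submodules, embed in $P_j$-modules. Hence $\Pi_j^1$ vanishes on them by (D1) and (D3). It vanishes on the last term by \eqref{eq:key}. The sequences therefore stay exact under $\Pi_j$.

By (D3), the resulting complexes form the dual Koszul complex of the $\hat S$-module $I'=\bigoplus_s(\Pi_jI_s^*)^*$. Thus $I'$ is generated in degree $r$, has a linear resolution, and satisfies $T(I')=J_j\K_D$.

The map $P_j\times^B\fh\to\hat\fh$ is the blowup of the subspace $y_{jj}=y_{j+1,j}=0$, so its source has ring of functions $\hat S$. It follows that
\[I'=\{g\in\hat S\mid(p\cdot g)|_\fh\in I\text{ for all }p\in P_j\}.\]
Let $\M'$ be defined like $\M_D$, but using the generic matrix of $\hat\fh$. It is $P_j$-stable and restricts to $\M_D$, so $\M'\subseteq I'_r$. It does not involve column $j+1$ of the matrix, and exchanging columns $j$ and $j+1$ turns it into $\M_{s_jD}$. Therefore
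\[\dim\M'=\dim\K_{s_jD}^0=\dim(J_j\K_D)^0=\dim I'_r,\]
and $I'$ is the ideal generated by $\M'$.

The variable $y=y_{j+1,j+1}$ does not occur in $\M'$. So after the exchange of columns, $\hat S/(y)$ is $S$ and $I'/yI'$ is $I_{s_jD}$. As $y$ is a nonzerodivisor on $I'$, the natural map from the Koszul complex of $I'$ over $\hat S$ to that of $I'/yI'$ over $\hat S/(y)$ is a quasi-isomorphism. It is linear over $\fa(\Q')$, with $\Q'$ as in the proof of Theorem \ref{thm:main}. Hence $I_{s_jD}$ has a linear resolution and $T(I_{s_jD})\cong\K_{s_jD}$.
\end{proof}

\begin{corollary}
The projective dimension of $I_{D(w)}$ is $\deg\mathfrak G_w-\deg\mathfrak S_w$.
\end{corollary}

For instance, Example \ref{ex:1432} shows that $I_{D(1432)}$ has Betti numbers $5,5,1$. We now show that the hypothesis of Theorem \ref{thm:betti} cannot be weakened to strong separation.

\begin{example}\label{ex:sharp}
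Let $D$ have columns $123,124,134,234$. By Theorem \ref{thm:main},
\[\mathscr G_D=\omega_3\,\opi_3\bigl(\omega_3\,\opi_2\opi_3(\omega_3\,\opi_1\opi_2\opi_3(\omega_3))\bigr)
=\omega_3\cdot\opi_3(\omega_3)\cdot\opi_2\opi_3(\omega_3)\cdot\opi_1\opi_2\opi_3(\omega_3),\]
since each inner factor is symmetric in the variables affected by the later operators. Comparing dimensions, the inclusion $\K_D\subseteq\bigotimes_c\K_{D_c}$ is an equality. If the conclusion of Theorem \ref{thm:betti} held for $D$, then $I_D$ would be presented by the dual of $\fh\otimes\K_D^0\to\K_D^1$. This would make $I_D$ isomorphic to $\bigotimes_cI_{D_c}$, the tensor product being over $S$.

Localize at the prime $(y_{33},y_{34},y_{44})$. The first factor is principal. The other three have the form $(y_{44},l_i)$, where $l_i$ is a nonzero linear form in $y_{33},y_{34}$ over the field of rational functions in the remaining variables. So the tensor product needs eight generators. The product ideal $I_D$ needs at most seven, because the three elements $y_{44}^2l_i$ are dependent over that field.
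\end{example}

\section{Application to Lascoux Positivity}\label{sec:lascoux}

In this section $\beta$ is again a variable. Let $\lambda$ be the partition obtained by sorting $\alpha$. A \emph{block} is a maximal interval of $[n]$ on which $\lambda$ is constant.

\begin{lemma}\label{lem:blocks}
Suppose $f\in\{\so,\sx,\sz\}^n$ has the form $\sx\cdots\sx\,\sz\cdots\sz\,\so\cdots\so$ on each block, where any of the three strings may be empty. Then $\opi_v(f\bm x^\lambda)$ is Lascoux positive for all $v$.
\end{lemma}
\begin{proof}
By \eqref{eq:values}, $z_p\cdots z_q=\opi_{q-1}\cdots\opi_p(z_p)$. Hence $f\bm x^\lambda=\opi_{v'}(f'\bm x^\lambda)$ for some $v'$, where $f'$ keeps only the first $\sz$ of each block and has $\so$ in place of the others. The polynomial $f'\bm x^\lambda$ is an $\NN[\beta]$-combination of monomials whose exponents are partitions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lascoux}]
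We begin with the second product. For $v\in S_n$, let $g_v$ have the letter $\sx$ in position $i$ if $v(i)\le k$, and $\sz$ otherwise. By \eqref{eq:leibniz} and \eqref{eq:values},
\[
\opi_v\,g_v\,\opi_j=\begin{cases}
\opi_{v*s_j}\,g_{v*s_j}&\text{if the letters of $g_v$ in positions $j,j+1$ agree},\\
\opi_{vs_j}\,g_{vs_j}+\opi_v\,g_v&\text{if they are }\sx\sz,\\
0&\text{if they are }\sz\sx.
\end{cases}
\]
In the last case we used $v(j)>v(j+1)$, which gives $\opi_v=\opi_v\opi_j$. By induction, $g_{\mathrm{id}}\mathfrak L_\alpha$ is a sum of terms $\opi_v(g_v\bm x^\lambda)$. Such a term vanishes, for the same reason, if $\sz\sx$ occurs inside a block. Lemma \ref{lem:blocks} applies to the other terms.

We turn to $\omega_k\mathfrak L_\alpha$. Using a minimal double coset representative, write $\mathfrak L_\alpha=\opi_\sigma\opi_{w_C^{-1}}(\bm x^\lambda)$, where $\sigma\in S_k\times S_{n-k}$ and $C$ meets each block in an initial segment. Since $\opi_\sigma$ commutes with $\omega_k$, Proposition \ref{prop:commute} reduces us to proving positivity of
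\begin{equation}\label{eq:sum}
\sum_\rho\wt(\rho)\,\opi_{v_\rho^{-1}}(f_\rho\bm x^\lambda).
\end{equation}
At the end of a run, each block holds some movers followed by some sites. Call $j$ \emph{bad} for $\rho$ if $j,j+1$ lie in one block and one of the following holds:
\begin{enumerate}[label=\textup{(\alph*)}]
\item the letters of $f_\rho$ in positions $j,j+1$ are $\sz\sx$;
\item these positions hold sites $p,p+1$, with $p+1\in X_a$ for some $a$, and $p$ is either unmarked or in $X_a$.
\end{enumerate}
If $\rho$ has no bad index, then neither $\sz\sx$ nor $\so\sx$ occurs inside a block, and Lemma \ref{lem:blocks} applies. We show that the other runs contribute zero in total. Let $j$ be the largest bad index of $\rho$. In case (a), the term vanishes by Lemma \ref{lem:descent} and \eqref{eq:values}.

In case (b), toggle whether $p$ belongs to $X_a$. Sites $p$ and $p+1$ end next to each other, so every mover that passes $p$ also passes $p+1$. Hence the toggle preserves \eqref{eq:runs}. It changes $f_\rho$ only in position $j$, and $j$ is still the largest bad index. So it is an involution. Let $\rho,\rho'$ be a pair, with $p$ unmarked in $\rho$ and marked in $\rho'$. Then $\wt(\rho')=\beta\wt(\rho)$, and
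\[f_\rho\bm x^\lambda=x_{j+1}h,\qquad f_{\rho'}\bm x^\lambda=x_jx_{j+1}h\]
with $h$ symmetric in $x_j,x_{j+1}$.

We claim that $v_\rho=s_j*v_{\rho'}$. The word of crossings of $\rho$ has one extra letter $i=a+p-1$, and in both runs step $(a,p+1)$ is a marking. The extra letter thus commutes with the remaining crossings of mover $a$. If mover $a-1$ reaches site $p$, then by \eqref{eq:runs} it crosses both $p$ and $p+1$, with indices $i-1$ and $i$. By the relation $s_i*s_{i-1}*s_i=s_{i-1}*s_i*s_{i-1}$, the extra letter passes all crossings of this mover and emerges as $i-1$. The same happens for each later mover that reaches $p$, and the letter finally becomes $j$. The movers that stop before site $p$ use only indices at most $j-2$. This proves the claim.

By \eqref{eq:values}, the pair contributes
\[\wt(\rho)\,\opi_{v_{\rho'}^{-1}}\bigl(\opi_j(x_{j+1}h)+\beta x_jx_{j+1}h\bigr)=0\]
to \eqref{eq:sum}. Thus $\omega_k\mathfrak L_\alpha$ is Lascoux positive. Every operation in \eqref{eq:GD} therefore preserves Lascoux positivity, which gives the claim about $\mathscr G_D$.
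\end{proof}

\begin{example}
Take $\alpha=(0,1,1)$ and $k=1$, so that $C=\{3\}$. The runs $X_1=\{2\}$ and $X_1=\{1,2\}$ cancel, and the other two give $x_1\mathfrak L_{011}=\mathfrak L_{111}+\mathfrak L_{201}+\beta\mathfrak L_{211}$.
\end{example}

\section{Further Questions}\label{sec:questions}

We have not treated the second alphabet in the formula of \cite{SS}. Can $\K_D$ be combined with the Schubert complexes of \cite{sam} to give a cyclic module for double Grothendieck polynomials?

Theorem \ref{thm:lascoux} is a statement about characters only. Does $\K_D$ have a filtration whose quotients are the modules of skyline diagrams, up to shifts in degree and changes of the flag in $Q$?

\end{document}
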